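\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\mt}[1]{\mathbf{#1}}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title{Secure Distributed Linear Algebra in Constant Rounds with Optimal Amortized Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study secure distributed matrix computation (SDMC), in which $N$ servers process $n\times n$ matrices that must stay hidden from any $T<N/2$ of them, and a user learns only the result. Multiplying two matrices, or inverting a matrix known to be invertible, takes a constant number of rounds and $O(n^2)$ transmitted symbols. If the matrix may be singular, random masking exposes its rank. The best constant-round bound for rank, singularity and linear systems has been $O(n^{2+1/t})$ symbols in $O(t)$ rounds, due to Mohassel and Weinreb (2008). We remove the excess over $n^2$ under light amortization. For every $\epsilon>0$ and every batch of at least $n^{\epsilon}$ arbitrary matrices over a large field, we compute ranks, determinants, inverses, pseudoinverses, solutions of linear systems and rank factorizations in a constant number of rounds, with $O\big(\frac{N}{N-2T}n^2\big)$ symbols of inter-server communication per matrix. The upload and download costs tend to $\frac{N}{N-T}$, security is statistical and unconditional, and the order $n^2$ of the total communication is optimal. The scheme discloses the ranks of padded matrices, and cancels the resulting leakage by running a slower rank computation on a small secret subset of the batch.
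\end{abstract}

\section{Introduction}

Coding allows a client to use servers that it does not trust. For matrix multiplication this is by now very efficient: Mital, Ling and G\"und\"uz \cite{MLG} showed that $N$ servers, any $T$ of which may collude, can multiply two matrices after receiving only $\frac{N}{N-2T}$ times the size of the data. Applications such as regression also need inverses and linear systems. The same paper therefore considers general matrix algebra, and lists matrix decompositions and the reduction of inter-server communication as future work.

These operations raise a difficulty that multiplication does not. To invert a hidden matrix $\mt A$, the servers open $\mt{\Phi A}$ for a hidden random $\mt\Phi$, invert it in the clear, and multiply the result by $\mt\Phi$ \cite{BB,MLG}. This is secure if $\mt A$ is invertible. Otherwise it reveals the kernel of $\mt A$, and masking on both sides still reveals the rank. The matrix is typically formed from the data of several sources, so no party can check its rank in advance.

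We ask whether linear algebra on \emph{arbitrary} matrices can be as cheap as multiplication, that is, whether constant rounds and $O(n^2)$ symbols per matrix suffice. We show that they do as soon as $n^{\epsilon}$ matrices are processed together.

\subsection{Related Work}

The information-theoretic study of secure distributed matrix multiplication began with \cite{CT}. Batch processing is studied in \cite{JJ}, the upload cost in \cite{KKES,MLG}, and the model with separate sources and communicating servers in \cite{NM,MLG}.

Cramer and Damg{\aa}rd \cite{CD} gave the first constant-round protocols with unconditional security for the determinant, the rank and general linear systems. Cramer, Kiltz and Padr\'o \cite{CKP} reduced the cost of linear systems to $O(n^4)$ secure multiplications. The closest work to ours is that of Mohassel and Weinreb \cite{MW}, who achieve $O(n^{2+1/t})$ symbols in $O(t)$ rounds for every constant $t$. Maire and Vergnaud \cite{MV} obtain error-free protocols, with exponents of $2.5$ or more. The protocols of \cite{KMWF}, which use homomorphic encryption, and the elimination protocols of \cite{BdV} need a number of rounds that grows with $n$. To our knowledge, no unconditionally secure protocol was known that has constant rounds and quadratic communication, even when amortized over polynomially many matrices.

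We use several known tools: packed secret sharing \cite{FY}, resharing through a leader \cite{DN}, and constant-round subroutines from \cite{BB,CD,IK,DFKNT,NO}. We also use the result of \cite{MW} as a subroutine. Opening a shuffled list that has been padded with dummies is an established way to obtain differential privacy; see, e.g., \cite{MG}. With polynomially many dummies, that method leaves an inverse-polynomial statistical leakage. Our new ingredient is a way to cancel this leakage at a constant-factor cost.

\subsection{Main contributions}
\begin{itemize}
\item We give a constant-round scheme for the ranks and generalized inverses of a batch of $n^{\epsilon}$ arbitrary matrices, with $O(n^2)$ communication per matrix.
\item We derive the same bound for determinants, inverses, linear systems, Moore--Penrose inverses and rank factorizations. The results stay secret shared, so the operations can be composed.
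\item For $T\le(\frac12-\Omega(1))N$, the total communication per matrix is $O(n^2)$ with a constant independent of $N$, which is order-optimal. Each server then performs $O(n^3/N)$ field operations per matrix.
\end{itemize}
The result is amortized, and the case of a single matrix remains open. As in \cite{MW}, and unlike the multiplication schemes of \cite{MLG}, security is statistical rather than perfect.

\textbf{Notations:} We write $[k]=\{1,\ldots,k\}$, and $\mt A\oplus\mt B$ for a block-diagonal matrix. The diagonal matrix $\mt J_p$, whose size is given by the context, has $p$ ones followed by zeros. A \emph{generalized inverse} of $\mt A$ is any $\mt G$ with $\mt{AGA}=\mt A$; every matrix has one. Distance between distributions means total variation distance. Constants in $O(\cdot)$ may depend on $\epsilon$, and on the parameter $t$ that will be chosen as a function of $\epsilon$, but on nothing else.

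\section{System Model}\label{sec:model}

We follow the architecture of \cite{MLG}, with a batch of inputs. There are $\Gamma$ sources, $N$ honest but curious servers, and a user, joined by private links. Source $\gamma$ holds $S$ matrices $\mt A^{(\gamma)}_1,\ldots,\mt A^{(\gamma)}_S\in\F^{n\times n}$. No distribution or rank condition is assumed. The user wants $\mt C_i=G(\mt A_i^{(1)},\ldots,\mt A_i^{(\Gamma)})$ for all $i\in[S]$. The function $G$ involves all the sources, and is composed of $g$ operations, nested to depth $d$, from the following list:
\begin{itemize}
\item sum, product, transpose and multiplication by a scalar;
\item rank (written in binary), determinant, and a uniformly random generalized inverse;
\item inverse, Moore--Penrose inverse, and a uniformly random solution of $\mt{AX}=\mt B$, each replaced by zero and a flag if it does not exist;
\item a random factorization $\mt A=\mt P\mt J_r\mt Q$ with $\mt P,\mt Q$ invertible, whose law depends only on $\mt A$.
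\end{itemize}

A scheme has three phases. In the \textbf{sharing phase}, each source sends one message to each server, using its own randomness. In the \textbf{computation and communication phase}, the servers exchange messages in rounds. In the \textbf{reconstruction phase}, each server sends one message to the user. All message lengths are fixed in advance.

\begin{definition}
A scheme has \emph{error} $\eta$ if, for every set $\mathcal L$ of at most $T$ servers, there are a random variable $V$ and a channel $\Psi$, neither depending on the inputs, with the following property. For all inputs, the triple consisting of the view of $\mathcal L$, the user's output and the messages to the user is within distance $\eta$ of $(V,\mt C,\Psi(V,\mt C))$. Here $\mt C=(\mt C_i)_{i\in[S]}$ has the prescribed law and is independent of $V$.
\end{definition}

This single condition covers correctness, security against colluding servers, and security against the user, even if the user joins the coalition. The \emph{upload cost} is the number of symbols sent by the sources per input symbol. The \emph{download cost} is the number of symbols sent to the user per output symbol. The \emph{inter-server communication} is the total number of symbols sent in the second phase.

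\section{SDMC for Arbitrary Matrices}

Our main result is the following. The integer $\kappa$ is a statistical security parameter.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a $\delta>0$ such that the following holds for all sufficiently large $n$. Let $2T<N\le n^\delta$, $1\le\kappa\le n^\delta$, $q\ge n^3$ and $S\ge n^\epsilon$. Then $G$ can be computed in $O(d)$ rounds with inter-server communication
\begin{align}
O\Big(g\cdot\frac{N}{N-2T}\cdot Sn^2\Big),
\end{align}
upload and download costs at most $(1+n^{-\epsilon/2})\frac{N}{N-T}$, and error $O\big(gSn^3(2^{-\kappa}+q^{-1})\big)$.
\end{theorem}

The field may have any characteristic. The error is exponentially small in $\kappa$ when $q\ge2^\kappa$. The order $Sn^2$ of the total communication is necessary even when each output is a scalar.

\begin{proposition}
Let $G=\det(\mt A^{(1)}+\mt A^{(2)})$. In any scheme whose error satisfies $(n^2+1)\eta+\frac{S}{q-1}\le\frac12$, source $1$ sends at least $Sn^2-1$ symbols.
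\end{proposition}
\begin{proof}
Whoever holds the messages of source $1$ can simulate the rest of the scheme for any input of source $2$. Do this for a uniform batch $(\mt Z_i)$, and for the $n^2$ batches obtained by adding $1$ to one fixed entry of every $\mt Z_i$. With probability at least $\frac12$, all the answers are correct and all the matrices $\mt A_i^{(1)}+\mt Z_i$ are invertible. The answers then give their determinants and cofactors, hence their inverses, hence all the $\mt A^{(1)}_i$. A uniform batch can be recovered from $\ell$ symbols with probability at most $q^{\ell-Sn^2}$.
\end{proof}

\textbf{Example:} Let $n=3$, and let $\mt A$ have rank $r\in\{0,1,2,3\}$. Opening a masked copy of $\mt A\oplus\mt J_{2+s}$, with $s$ hidden and uniform in $\{0,1,2,3\}$, gives the servers what they need to compute a generalized inverse. It also discloses $r+2+s$. Group the possible values into the bins $\{2,3\},\{4,5\},\{6,7\},\{8,9\}$.

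Suppose that whenever $s\ge2$ we compute $r$ by a slow but secure method, and may then adjust the padding. For $r=1$ we turn the values $3,4,5,6$ into $3,4,5,2$, which fill the first two bins uniformly. For $r=2$ the values $4,5,6,7$ already fill the middle two. Whenever we have computed $r$, we also add a dummy matrix to each of the two bins that $\mt A$ cannot reach. Each bin now receives an item with probability $\frac12$, whatever $r$ is.

In the general scheme there are $2b$ bins, and the slow method is needed with probability $1/b$. After a shuffle, the bin counts of a batch have input-independent means, but their joint fluctuations still leak information. We remove them by adding noise modulo an integer $L$. The reduction modulo $L$ requires the exact counts, but it has an effect only when the noise is near an end of its range, which is rare.

The rest of this section sets up the tools. Section~\ref{sec:slow} gives the slow method, Section~\ref{sec:batch} the batch scheme, and Section~\ref{sec:algebra} completes the proof of Theorem~\ref{thm:main}.

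\subsection{Programs on hidden variables}

A \emph{program} is a fixed sequence of layers of parallel instructions acting on variables in $\F$. There are three kinds of instruction:
\begin{itemize}
\item[(R)] create a uniformly random variable;
\item[(Q)] create a variable equal to a fixed polynomial of degree at most two in the existing variables;
\item[(D)] \emph{disclose} a tuple $\mt y$ of variables, and create variables holding $\varphi(\mt y)$, for a fixed function $\varphi$.
\end{itemize}
The \emph{depth} is the number of layers. The \emph{size} is the number of variables plus the number of disclosed symbols. A bilinear map thus costs only the length of its output.

A program \emph{computes} a possibly randomized map $F$ with error $\eta$ if there is a distribution $\mathcal D$ such that, for every admissible input $\mt x$, the pair (disclosures, output) is within distance $\eta$ of the product of $\mathcal D$ and the law of $F(\mt x)$. A call to such a subroutine on an admissible input may be replaced by an \emph{ideal call}, which returns $F(\mt x)$ and discloses an independent sample of $\mathcal D$. This changes the joint law of the disclosures and the caller's variables by at most $\eta$. We analyze programs with ideal calls and add up these errors.

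\subsection{Sharing, computation and reconstruction phases}

The next lemma combines the techniques of \cite{FY,DN}. Let $K=\lfloor\frac{N+1}{2}\rfloor-T$, so that $K\ge\frac{N-2T}2$.

\begin{lemma}\label{lem:compile}
Let $q\ge2N$, and let $E$ be a multiple of $K(N-T)$. Suppose a program of size $Z\ge N^3$ and depth $d'$ computes $F$ with error $\eta$. Then $E$ instances of $F$ can be computed by a scheme with $O(d')$ rounds, inter-server communication $O(NZE/K)$, upload and download costs $\frac N{N-T}$, and error $E\eta$.
\end{lemma}
\begin{proof}
Fix $N$ server points and $N-T$ other points in $\F$. For $k+T-1\le D<N$, a $(k,D)$-sharing of a vector in $\F^k$ consists of the values at the server points of a polynomial of degree at most $D$ that encodes the vector at the first $k$ other points. The sharing is \emph{fresh} if the polynomial is otherwise uniform. Any $T$ shares of a fresh sharing are uniform and independent of the vector. Put $D=K+T-1$, so that $2D<N$. We run the instances in groups of $K$, and store each variable of a group as one $(K,D)$-sharing.

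\emph{Masks.} To obtain uniform elements of a linear space of tuples of polynomials, every server deals shares of one such element, and all servers apply an $(N-T)\times N$ Vandermonde matrix to their shares. Any $N-T$ columns of this matrix are independent. So, given the view of $T$ servers, the $N-T$ results are independent and uniform subject to the shares of those servers. The cost is $O(N)$ symbols per polynomial produced. Rounding adds $O(N^3)$ symbols in all.

\emph{Resharing.} To change the format of a shared vector $\mt y$, take fresh sharings of a uniform vector $\boldsymbol\rho$ in the old and the new formats. The servers send their shares of $\mt y+\boldsymbol\rho$ to a leader, who decodes it and deals it freshly in the new format. They then subtract their shares of $\boldsymbol\rho$.

\emph{The three phases.} A source deals $K(N-T)$ symbols at a time as $K$ fresh $(N-T,N-1)$-sharings, which are reshared into $N-T$ sharings of format $(K,D)$. Instruction (R) takes a random sharing. For (Q), local evaluation gives a $(K,2D)$-sharing, which is reshared into format $(K,D)$. For (D), the shares go to a leader, who deals $\varphi(\mt y)$ freshly for each of the $K$ instances. The outputs are reshared into format $(N-T,N-1)$ and sent to the user. This gives the stated costs.

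\emph{Security.} We may take $|\mathcal L|=T$. What $\mathcal L$ receives is of three types. Shares dealt by another party are uniform. A polynomial received in a resharing is uniform subject to the shares of $\mathcal L$. A polynomial received in (D) is determined by those shares and the disclosed values. Hence the view of $\mathcal L$ can be sampled from the disclosures alone, using randomness independent of all the variables of the program. Finally, an $(N-T,N-1)$-sharing is determined by its vector and $T$ shares, so the user's messages are a function of the output and the view of $\mathcal L$.
\end{proof}

\subsection{Basic subroutines}

The following are versions of protocols from \cite{BB}, \cite{DFKNT}, \cite{IK}, \cite{NO} and \cite{CD}, in this order.

\begin{lemma}\label{lem:tools}
There are programs of constant depth for:
\begin{itemize}
\item[(a)] the inverse of an invertible $k\times k$ matrix over $\F[x]/(x^\ell)$, with size $O(k^2\ell)$ and error $O(1/q)$;
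\item[(b)] a uniform bit, with size $O(1)$ and error $O(1/q)$;
\item[(c)] a Boolean function of bits that has a branching program with $v$ nodes, with size $O(v^2)$ and error $O(1/q)$;
\item[(d)] the bit indicating whether $a=0$, with size $O(\kappa^2)$ and error $2^{-\kappa}+O(\kappa/q)$;
\item[(e)] the determinant of an invertible $n\times n$ matrix, with size $O(n^2)$ and error $O(n/q)$.
\end{itemize}
\end{lemma}
\begin{proof}
We use throughout that a uniform square matrix over $\F$ is singular with probability at most $\frac1{q-1}$.

(a) For input $\mt X$, draw a uniform $\mt R$ and disclose $\mt{RX}$, which is uniform. Let $\varphi$ return its inverse, and output $(\mt{RX})^{-1}\mt R$.

(b) Draw $\rho$ and disclose $\rho^2-\rho$. Let $\rho_0$ be a fixed solution of $z^2-z=\rho^2-\rho$. Unless $2\rho=1$, the value $\rho$ is equally likely to be $\rho_0$ or $1-\rho_0$. Output $(\rho-\rho_0)/(1-2\rho_0)$, with the coefficients supplied by $\varphi$.

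(c) Number the nodes topologically, and let $\mt E$ be the adjacency matrix of the edges that agree with the input. It is strictly triangular and affine in the input bits. An entry of $(\mt I-\mt E)^{-1}$ counts the accepting paths, of which there are zero or one. Apply (a).

(d) For odd $q$, consider the group $\F^*$ and its subgroup $\mathcal H$ of squares. For even $q$, consider the additive group and $\mathcal H=\{\rho^2+\rho\}$. In both cases $\mathcal H$ has index two. To find the coset of a hidden element $c$, combine $c$ with a uniform element of $\mathcal H$, and also with a fixed element outside $\mathcal H$ if a hidden random bit $\beta$ is $1$. Disclose the result, which is uniform. Its coset and $\beta$ give the coset of $c$. Apply this to $c=az+\rho^2$ for odd $q$, and to $c=az$ for even $q$, with $z,\rho$ uniform. Up to events of probability $O(1/q)$, the element $c$ lies in $\mathcal H$ if $a=0$ and is uniform otherwise. Repeat $\kappa$ times and take the conjunction by (c).

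(e) Draw uniform $\mt L$ and $\mt U$, with $\mt L$ unit lower triangular and $\mt U$ upper triangular. Invertible pairs have distinct products, so $\mt{LU}$ is within $O(n/q)$ of uniform. Disclose $\mt{LUX}$, and let $\varphi$ return its determinant. The product $\prod_iU_{ii}$ is the corner entry of the inverse of the unit bidiagonal matrix with superdiagonal entries $-U_{ii}$. Compute it, and divide by it, using (a).
\end{proof}

Functions computable in logarithmic space have branching programs of polynomial size. By (c), they have programs of constant depth and polynomial size.

\section{The Rank of a Single Matrix}\label{sec:slow}

This section proves a form of the bound of Mohassel and Weinreb \cite{MW}. The proof follows their plan, which builds on \cite{Wie,KS}: compute a Krylov sequence and pass to a structured matrix. We twist that matrix by powers of a field element, so that no condition on the characteristic is needed.

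\begin{lemma}\label{lem:slow}
Let $t\ge 1$ be a fixed integer and $q>n+2$. The rank of an arbitrary $\mt A\in\F^{n\times n}$ can be computed with depth $O(t)$, size $O(n^{2+1/t}+n\kappa^2)$ and error $O\big(n2^{-\kappa}+(n^2+n\kappa)/q\big)$.
\end{lemma}
\begin{proof}
Appending a zero row and column if necessary, assume that the characteristic does not divide $n$. Let $\zeta$ generate $\F^*$, so that $\zeta^k\ne1$ for $1\le k\le n$. Let $r$ be the rank of $\mt A$.

\emph{Krylov sequences.} For any $\mt X$ and $\mt v$, the vectors $\mt X^k\mt v$ with $k<2n$ can be computed with depth $O(t)$ and size $O(n^{2+1/t})$. Indeed, let $B=\lceil(2n)^{1/t}\rceil$, and suppose we have $\mt X_j=\mt X^{B^j}$ and the first $B^j$ vectors. Inverting $\mt I-x\mt X_j$ modulo $x^{B+1}$ gives $\mt X_j^0,\ldots,\mt X_j^B$. One layer of products then gives the first $B^{j+1}$ vectors. After $t$ stages the size is $O(tBn^2+nB^t)$.

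\emph{A polynomial of degree $r$.} Draw uniform matrices $\mt P,\mt Q$ and vectors $\mt u,\mt v$. With $\hat{\mt A}=\mt{PAQ}$, compute $a_k=\mt u\tr\hat{\mt A}^k\mt v$ for $1\le k<2n$. Define the $n\times n$ matrix $\mt H$ and the polynomial $c$ by
\begin{align}
H_{ij}=\zeta^ia_{n+i-j},\qquad c(x)=\det(\mt I-x\mt H)=\sum_{k=0}^nc_kx^k.
\end{align}
Since $H_{ij}=(\zeta^i\mt u\tr\hat{\mt A}^{i-1})\,\hat{\mt A}\,(\hat{\mt A}^{n-j}\mt v)$, the rank of $\mt H$ is at most $r$, and so $\deg c\le r$.

The coefficient $c_r$ is a polynomial of degree at most $4n^2$ in the entries of $\mt P,\mt Q,\mt u,\mt v$. To see that it is nonzero, work over the algebraic closure. Let $\mt u,\mt v$ be all-one vectors, and choose $\mt P,\mt Q$ so that $\hat{\mt A}=\mathrm{diag}(\lambda_1,\ldots,\lambda_r,0,\ldots,0)$, with distinct $n$-th roots of unity $\lambda_l$. Then $\mt H=\mt{XY}$, where $X_{il}=(\zeta\lambda_l)^i$ and $Y_{lj}=\lambda_l^{-j}$. Hence $c_r=(-1)^r\det(\mt{YX})$, and
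\begin{align}
(\mt{YX})_{kl}=\sum_{i=1}^n\Big(\frac{\zeta\lambda_l}{\lambda_k}\Big)^i=\frac{(\zeta^n-1)\,\zeta\lambda_l}{\zeta\lambda_l-\lambda_k}.
\end{align}
This is a Cauchy matrix with its columns scaled by nonzero factors, so it is invertible. By the Schwartz--Zippel lemma, $\deg c=r$ except with probability $4n^2/q$.

\emph{Computing $c$.} Let $H'_{ij}=H_{i+1,j+1}$, with indices taken cyclically. Then $\mt H'$ is similar to $\mt H$, and $\mt H'-\zeta\mt H$ vanishes outside its last row and column. So $\mt H'=\zeta\mt H+\mt{UV}\tr$, where $\mt U,\mt V$ are $n\times2$ matrices with entries affine in the $a_k$. As power series,
\begin{align}
c(x)=c(\zeta x)\,\psi(x),\qquad \psi(x)=\det\big(\mt I_2-x\mt V\tr(\mt I-\zeta x\mt H)^{-1}\mt U\big).
\end{align}
The Krylov sequences of $\mt H$ on the two columns of $\mt U$, followed by two layers of (Q), give the coefficients $\psi_1,\ldots,\psi_n$. Since $c_0=\psi_0=1$, comparing coefficients yields
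\begin{align}
(1-\zeta^k)\,c_k=\sum_{j=0}^{k-1}\zeta^j\psi_{k-j}\,c_j,\qquad k\in[n].
\end{align}
This triangular system is always invertible. Solve it by Lemma~\ref{lem:tools}(a).

\emph{Reading off the degree.} Draw uniform $\rho_j$, and test $\sum_{j\ge k}\rho_jc_j$ for zero for each $k\in[n]$. Except with probability $n/q$, this gives the indicators of $\deg c\ge k$. The binary digits of $\deg c$ are linear in these indicators.

All disclosures occur inside calls to Lemma~\ref{lem:tools} on admissible inputs. Adding the sizes and the errors proves the lemma.
\end{proof}

\section{Ranks and Generalized Inverses of a Batch}\label{sec:batch}

Let $c_*\ge2$ be the absolute constant specified in Section~\ref{sec:perf}, and put
\begin{align}
\alpha=\min\Big\{\frac1{8c_*},\frac\epsilon{20}\Big\},\qquad\delta=\frac\alpha2,\qquad t=\Big\lceil\frac2\alpha\Big\rceil .
\end{align}
Round $\kappa\le n^\delta$ up to a power of two. Let $W$ be the least power of two exceeding $n$, and $b$ the least power of two with $b\ge n^\alpha$. Set
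\begin{align}\label{eq:par}
w=W/b,\qquad\Delta=4b^3\kappa,\qquad L=4b^2\Delta,\qquad m=bL,\qquad S_0=4b\kappa m .
\end{align}
Then $\Delta^2=m\kappa$ and $S_0=64b^7\kappa^2=O(n^{8\alpha})$.

\begin{theorem}\label{thm:batch}
For large $n$ and $q\ge n^3$, there is a program that takes $S_0$ arbitrary matrices in $\F^{n\times n}$, and computes their ranks and independent, uniformly random generalized inverses of them. It has depth $O(t)$, size $O(S_0n^2)$ and error $O\big(n^3(2^{-\kappa}+q^{-1})\big)$.
\end{theorem}

\subsection{The padding rule}

Let the matrices $\mt A_i$ have ranks $r_i$. Split them into $4b\kappa$ \emph{blocks} of $m$ matrices each. For $0\le y<2b$, \emph{bin} $y$ is the set of integers
\[
\mathcal I_y=\{w(y+1),\ldots,w(y+2)-1\}.
\]
The \emph{coins} are independent and uniform: $s_i\in\{0,\ldots,W-1\}$ for each matrix, and $e_y\in\{0,\ldots,L-1\}$ for each block and bin. We suppress the block index.

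Matrix $i$ is \emph{probed} if $s_i\ge W-w$. A block is \emph{flagged} if one of its coins $e_y$ lies outside $\{\Delta,\ldots,L-\Delta-1\}$. A matrix is \emph{audited} if it is probed or its block is flagged. These events depend only on the coins.

Write $r_i=wk_i+f_i$ with $0\le f_i<w$, so that $0\le k_i<b$. The \emph{padding} of matrix $i$ is
\begin{align}\label{eq:pad}
p_i=w-f_i+\big((f_i+s_i)\bmod W\big).
\end{align}
It satisfies $0<p_i<2W$. The \emph{padded rank} $r_i+p_i$ is uniform on the union of the $b$ bins $k_i,\ldots,k_i+b-1$, which we call the \emph{window} of $i$.

Within a block, let $h_y$ be the number of padded ranks in bin $y$, and let $\bar h_y$ be the number of probed matrices whose window does not contain bin $y$. Define
\begin{align}\label{eq:target}
z_y=h_y+\bar h_y,\qquad\tau_y=L+\Delta+\big((z_y+e_y)\bmod L\big),\qquad\xi_y=\tau_y-h_y .
\end{align}
The \emph{list} of the block has $6m$ entries: the $m$ padded ranks, then $\xi_y$ independent uniform elements of $\mathcal I_y$ for each $y$, and zeros in the remaining places.

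Let $\mathcal G$ be the event that at most $4S_0/b$ matrices are audited, and that $|z_y-L|\le\Delta$ for every block and bin.

\begin{lemma}\label{lem:pad}
The following hold for all ranks $r_1,\ldots,r_{S_0}$.
\begin{itemize}
\item[(i)] $\Pr(\mathcal G)\ge1-O(b^2\kappa\,2^{-\kappa})$.
\item[(ii)] On $\mathcal G$ the lists are well defined, and all the $p_i$ and $\xi_y$ are determined by the coins and the ranks of the audited matrices.
\item[(iii)] Permute each list uniformly and independently. The result can be coupled, so as to be equal on $\mathcal G$, with a random family of lists whose law does not depend on the ranks.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Fix a block and a bin $y$. If $y$ is in the window of $i$, then $i$ contributes to $z_y$ exactly when its padded rank falls in bin $y$. Otherwise it contributes exactly when it is probed. Both events have probability $1/b$. So $z_y$ is binomial with $m$ trials and mean $L$, and Hoeffding's inequality gives
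\[
\Pr(|z_y-L|>\Delta)\le2e^{-2\Delta^2/m}=2e^{-2\kappa}.
\]
There are $8b^2\kappa$ pairs of a block and a bin.

Matrices are probed independently with probability $1/b$. Blocks are flagged independently with probability at most $2b\cdot2\Delta/L=1/b$. There are at least $4b\kappa$ of each. By the Chernoff bound, the probed fraction and the flagged fraction each exceed $2/b$ with probability at most $e^{-4\kappa/3}$. A union bound proves (i).

(ii) On $\mathcal G$ we have $h_y\le z_y\le L+\Delta\le\tau_y<3L$. Hence $\xi_y\ge0$, and the number of nonzero entries in a list is $\sum_y\tau_y\le6bL=6m$.

If $i$ is not probed, then $f_i+s_i<W$, and \eqref{eq:pad} becomes
\begin{align}\label{eq:easy1}
p_i=w+s_i .
\end{align}
If a block is not flagged, then $0\le z_y-L+e_y<L$ on $\mathcal G$, and \eqref{eq:target} becomes
\begin{align}\label{eq:easy2}
\xi_y=\Delta+\bar h_y+e_y ,
\end{align}
which involves only the ranks of probed matrices. In the remaining cases, all the ranks in \eqref{eq:pad} or \eqref{eq:target} belong to audited matrices.

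(iii) Different blocks use independent randomness, so consider one block. For $\boldsymbol\tau\in\{L+\Delta,\ldots,2L+\Delta-1\}^{2b}$, let $\Lambda_{\boldsymbol\tau}$ be the law of the following list: take $\tau_y$ independent uniform elements of each $\mathcal I_y$, fill up with zeros, and permute uniformly.

Given all the $s_i$, the coins $e_y$ make $\boldsymbol\tau$ uniform on its range. So $\boldsymbol\tau$ is uniform and independent of $(s_i)$. Let $y_i$ be the bin of the $i$-th padded rank. Since each padded rank is uniform on a union of whole bins, the padded ranks are independent and uniform in their bins given $(y_i)$ and $\boldsymbol\tau$.

The counts $h_y$ and $\xi_y$ are functions of $(y_i)$ and $\boldsymbol\tau$. Whenever all $\xi_y\ge0$, the permuted list therefore has conditional law $\Lambda_{\boldsymbol\tau}$. When some $\xi_y<0$, which does not happen on $\mathcal G$, replace the list by a fresh sample of $\Lambda_{\boldsymbol\tau}$. The resulting list has the law of $\Lambda_{\boldsymbol\tau}$ with $\boldsymbol\tau$ uniform, whatever the ranks are.
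\end{proof}

\subsection{The program}

Let $\nu=3W$. Integers are stored as hidden bits, and all functions of bits are evaluated by Lemma~\ref{lem:tools}(c).

\begin{enumerate}
\item \emph{Coins.} Draw the coins by Lemma~\ref{lem:tools}(b). For each of the $6m$ places of each list, also draw a uniform offset in $\{0,\ldots,w-1\}$ and a key of $\kappa+2\lceil\log_2 6m\rceil$ bits. All ranges are powers of two.

\item \emph{Audit.} For $k\le4S_0/b$, compute the bits $\Sigma_{ki}$ indicating that $i$ is the $k$-th audited index. Apply Lemma~\ref{lem:slow} to each of the $4S_0/b$ matrices $\sum_i\Sigma_{ki}\mt A_i$; an unused slot holds the zero matrix. Return the digits of the ranks to their indices with the transpose of $\boldsymbol\Sigma$. The number of calls is fixed, and $\boldsymbol\Sigma$ stays hidden.

\item \emph{Padding.} Compute the $p_i$ and $\xi_y$, using \eqref{eq:easy1} for matrices that are not probed, \eqref{eq:easy2} for blocks that are not flagged, and \eqref{eq:pad} or \eqref{eq:target} otherwise. Compute the last $5m$ entries of each list, using the offsets for the positions within the bins. For each block form $6m$ matrices $\mt X_j$ of size $\nu\times\nu$. The first $m$ are the matrices $\mt A_i\oplus\mt J_{p_i}$. The others are the matrices $\mt J_\ell$, with $\ell$ running over the remaining entries of the list. They fit because $n+p_i<3W$ and $\ell<3W$.

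\item \emph{Disclosure.} For each block, compute the permutation matrix $\boldsymbol\Pi$ that sorts the keys, with ties broken by index. Put $\mt Y_k=\sum_j\Pi_{kj}\mt X_j$. Draw uniform $\nu\times\nu$ matrices $\mt P_k,\mt Q_k$, and disclose $\mt M_k=\mt P_k\mt Y_k\mt Q_k$. The function $\varphi$ returns the rank of $\mt M_k$ and a generalized inverse $\mt M_k^-$.

\item \emph{Extraction.} Compute $\mt Q_k\mt M_k^-\mt P_k$, and undo the permutation on these matrices and on the ranks. In the place of $\mt A_i$, subtract $p_i$ from the rank, and let $\mt G_i$ be the leading $n\times n$ block of the matrix. Output that rank and
\begin{align}\label{eq:rerand}
\mt G_i+\mt Z_i-\mt G_i\mt A_i\mt Z_i\mt A_i\mt G_i ,
\end{align}
where $\mt Z_i$ is uniform.
\end{enumerate}
Outside $\mathcal G$, the functions of bits may return arbitrary bits.

\subsection{Proof of correctness and security}

Make all subroutine calls ideal. Their disclosures are then independent of everything else, and only the $\mt M_k$ remain. On $\mathcal G$, Step 2 obtains the ranks of all audited matrices. By Lemma~\ref{lem:pad}(ii), the ranks of the $\mt X_j$ in each block are then exactly the entries of its list.

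Two keys of a given block coincide with probability at most $2^{-\kappa}$. If they are distinct, the permutation is uniform. The masks $\mt P_k,\mt Q_k$ are all invertible except with probability $12S_0/(q-1)$. If they are invertible, then given the $\mt Y_k$ the matrices $\mt M_k$ are independent, and each is uniform among the matrices of the same rank as $\mt Y_k$. By Lemma~\ref{lem:pad}(i) and (iii), the family $(\mt M_k)$ is within distance
\begin{align}\label{eq:err}
O\big(b^2\kappa\,2^{-\kappa}+S_0/q\big)
\end{align}
of a distribution that does not depend on the inputs.

On the same events, the output ranks are correct, and
\[
\mt Y_k(\mt Q_k\mt M_k^-\mt P_k)\mt Y_k=\mt P_k^{-1}\mt M_k\mt M_k^-\mt M_k\mt Q_k^{-1}=\mt Y_k .
\]
So we obtain a generalized inverse of $\mt A_i\oplus\mt J_{p_i}$. The leading block of its defining equation reads $\mt A_i\mt G_i\mt A_i=\mt A_i$.

The generalized inverses of $\mt A_i$ form the coset $\mt G_i+\{\mt Z:\mt A_i\mt Z\mt A_i=\mt 0\}$. The map $\mt Z\mapsto\mt Z-\mt G_i\mt A_i\mt Z\mt A_i\mt G_i$ is a linear projection onto the subspace in braces. Thus \eqref{eq:rerand} is a uniform generalized inverse, independently of the disclosures and of the other outputs. With ideal calls, the program therefore has error \eqref{eq:err}.

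\subsection{Performance analysis}\label{sec:perf}

\textbf{Audit:} There are $4S_0/b$ calls to Lemma~\ref{lem:slow}. Each has size $O(n^{2+\alpha/2}+n\kappa^2)=O(bn^2)$, so their total size is $O(S_0n^2)$.

\textbf{Matrix operations:} The selection by $\boldsymbol\Sigma$, the permutations and the matrix products are bilinear maps. Together with the masks and the disclosures, they involve $O(S_0)$ matrices of order at most $\nu\le6n$. Their size is $O(S_0n^2)$.

\textbf{Diagonal matrices:} Each diagonal entry of a matrix $\mt J_\ell$ compares a hidden number of $O(\log n)$ bits with a constant. This costs $O(\log^2n)$, for a total of $O(S_0n\log^2n)$.

\textbf{Other functions of bits:} For large $n$ we have $\kappa,\log_2 W\le S_0$, so these functions have at most $S_0^3$ input and output bits. Each is a composition of a bounded number of additions, comparisons, counts and reductions modulo powers of two, and is therefore computable in logarithmic space. Their total size, including the generation of the random bits, is at most $S_0^{c_*}$ for an absolute constant $c_*\ge2$. By the choice of $\alpha$, this is $O(n)$.

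The depth is $O(t)$. As $S_0=O(\sqrt n)$, the errors of all the subroutine calls, together with \eqref{eq:err}, add up to $O(n^3(2^{-\kappa}+q^{-1}))$. This proves Theorem~\ref{thm:batch}.

\section{Secure Matrix Algebra}\label{sec:algebra}

We now compute every operation of Section~\ref{sec:model}, on $S_0$ instances, within the bounds of Theorem~\ref{thm:batch}. Sums, products, transposes and scalar multiples take one layer. For the other operations, let $r$ and $\mt G$ be the rank and the random generalized inverse of $\mt A$. To test whether a matrix $\mt M$ is zero, apply Lemma~\ref{lem:tools}(d) to $\mt u\tr\mt M\mt v$ with uniform $\mt u,\mt v$. This adds $2/q$ to the error.

\subsection{Inverse and determinant}
Compute the bit $\beta$ indicating $r=n$. The inverse, or zero, is $\beta\mt G$. The matrix $\mt A'=\beta\mt A+(1-\beta)\mt I$ is always invertible, and $\det\mt A=\beta\det\mt A'$. Apply Lemma~\ref{lem:tools}(e) to $\mt A'$.

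\subsection{Linear systems}
The system $\mt{AX}=\mt B$ is solvable if and only if $\mt{AGB}=\mt B$, which gives the flag. The matrix $\mt I-\mt{GA}$ is a projection onto the kernel of $\mt A$. So if the system is solvable, $\mt{GB}+(\mt I-\mt{GA})\mt Z$ with uniform $\mt Z$ is a uniform solution. Multiply it by the flag.

\subsection{Moore--Penrose inverse}
The Moore--Penrose inverse is the unique $\mt D$, if there is one, such that $\mt{ADA}=\mt A$, $\mt{DAD}=\mt D$, and $\mt{AD}$ and $\mt{DA}$ are symmetric. Compute a generalized inverse $\mt G'$ of $\mt N=\mt A\tr\mt A\mt A\tr$. If $\mt D$ exists, its defining equations give $\mt A\tr=\mt D\mt D\tr\mt N=\mt N\mt D\tr\mt D$. We then obtain the known formula
\[
\mt A\tr\mt G'\mt A\tr=\mt D\mt D\tr\,\mt N\,\mt D\tr\mt D=\mt A\tr\mt D\tr\mt D=\mt D .
\]
So compute $\mt A\tr\mt G'\mt A\tr$, test the four equations to obtain the flag, and multiply by the flag.

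\subsection{Rank factorization}
Let $\mt J=\mt J_r$, and let $\mt F=\mt{GA}$, which is idempotent of rank $r$. With uniform $\mt Z,\mt Z'$, put
\[
\mt Q=\mt{JZF}+(\mt I-\mt J)\mt Z(\mt I-\mt F),\qquad\mt P=\mt A\mt Q^{-1}\mt J+\mt Z'(\mt I-\mt J).
\]
Write $\mt F=\mt U^{-1}\mt J\mt U$. Then $\mt Q\mt U^{-1}$ is block diagonal with two uniform blocks. So $\mt Q$ is invertible except with probability $\frac2{q-1}$, and Lemma~\ref{lem:tools}(a) applies. From $\mt{JQ}=\mt{QF}$ we get $\mt{PJQ}=\mt A\mt Q^{-1}\mt J\mt Q=\mt{AF}=\mt A$. The first $r$ columns of $\mt P$ are therefore independent, and its other columns are uniform. So $\mt P$ is invertible except with probability $\frac1{q-1}$. Because $\mt G$ is uniform given $\mt A$, the law of $(\mt P,\mt Q)$, conditioned on both being invertible, depends only on $\mt A$.

\subsection{Proof of Theorem~\ref{thm:main}}
Composing the programs above gives a program for $S_0$ instances of $G$. It has depth $O(td)$, size $O(gS_0n^2)$ and error $O(gn^3(2^{-\kappa}+q^{-1}))$. Its size is at least $n^2\ge N^3$, and $q\ge2N$.

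The sources append zero matrices until the batch size is a multiple of $K(N-T)S_0$, and the user discards the extra outputs. Since $K(N-T)S_0\le N^2S_0=O(n^{9\alpha})$ and $9\alpha<\epsilon/2$, fewer than $n^{\epsilon/2}$ matrices are appended when $n$ is large. The batch thus grows by a factor of at most $1+n^{-\epsilon/2}$. Apply Lemma~\ref{lem:compile}, with $E$ equal to the new batch size divided by $S_0$, and use $N/K\le\frac{2N}{N-2T}$. \hfill$\square$

\subsection{Computation load and comparison with other schemes}

With schoolbook arithmetic, the program takes $O(n^3)$ field operations per matrix and operation. The only step that costs more per call is Lemma~\ref{lem:slow}. It takes $O(n^{3+2/t})=O(bn^3)$ operations and is run on a fraction $4/b$ of the batch. Each server evaluates the (Q) instructions once per $K$ instances, and the role of leader can rotate among the servers. Each server therefore performs $O(n^3/K)$ field operations per matrix and operation. This excludes the scalar root extractions and coset tests of Lemma~\ref{lem:tools}(b) and (d), of which there are $o(n^2)$ per matrix and operation. In the inversion procedure of \cite{MLG}, every server inverts the whole masked matrix, and the servers exchange $\Theta(N^2n^2)$ symbols.

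Table~\ref{tab} compares the constant-round schemes. The result of \cite{MW} also covers active adversaries, which we do not consider.

\begin{table}[htbp]
\centering
\begin{tabular}{c|c|c|c}
\textbf{Scheme}&\textbf{Inputs}&\textbf{Rounds}&\textbf{Communication per matrix}\\\hline
Masked inversion \cite{BB,MLG}&invertible only&$O(1)$&$O(n^2)$\\
Cramer--Kiltz--Padr\'o \cite{CKP}&arbitrary&$O(1)$&$O(n^4)$\\
Maire--Vergnaud \cite{MV} (error-free)&arbitrary&$O(1)$ expected&$n^{2.5}$ or more\\
Mohassel--Weinreb \cite{MW}&arbitrary&$O(t)$&$O(n^{2+1/t})$\\
Theorem~\ref{thm:main}&arbitrary, batch of $n^\epsilon$&$O(1)$&$O(n^2)$
\end{tabular}
\caption{Unconditionally secure linear algebra with a fixed number of servers.}\label{tab}
\end{table}

\section{Conclusion and Discussion}

We have shown that, for batches of $n^\epsilon$ matrices, the basic operations of linear algebra on matrices of unknown rank can be performed securely in constant rounds with communication proportional to the size of the data. The key step is that the reduction in a modular one-time pad rarely has any effect, and that the pad alone tells when it might. An expensive secure computation is then needed only on a small hidden part of the batch.

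Three questions remain. The first is whether a single matrix can be handled in constant rounds with $O(n^2)$ symbols. Our scheme calls Lemma~\ref{lem:slow} at least once, so it does not improve on \cite{MW} in that case. The second is whether the amortized bound can be achieved with perfect security, or against active adversaries. The third concerns the characteristic polynomial and canonical forms, where the structure to be hidden is no longer a single integer.

\end{document}
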